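\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{uthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{con}[lemma]{Construction}

\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\co}{\colon}
\newcommand{\wh}{\widehat}

\title[On the existence of Morita model structures]{On the existence of Morita model structures for topological groupoids}
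\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine whether the Morita equivalences of topological groupoids are the weak equivalences of a Quillen model structure. The answer depends on the covers used to define them. For maps with local sections, the convention in the theory of topological stacks, no model structure exists. For numerable covers, open surjections, and universal quotient maps, we construct one. None of these classes of covers has enough projectives; our factorizations come instead from universal cocycles, which reduce a proper class of lifting problems to a single one. The same results hold for topological categories.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A fully faithful and essentially surjective functor between topological groupoids need not have a continuous inverse. Since the work of Bunge and Par\'e \cite{BP} in the 1970s, the usual remedy has been to choose a class of covers and to invert those fully faithful functors that become essentially surjective after passing to a cover. These are the \emph{Morita equivalences}. Several choices are in use. The theory of topological stacks takes maps with local sections \cite{Noohi}, bundle theory asks for sections over a numerable open cover \cite{Dold}, and operator algebras and topos theory use open surjections \cite{MRW,Moerdijk}. The largest subcanonical choice is the class of universal quotient maps.

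It is natural to ask whether this localization is governed by a model structure. Joyal and Tierney \cite{JoyalTierney} showed that it is for groupoids in a Grothendieck topos. Everaert, Kieboom, and Van der Linden \cite{EKV} took up the problem for a general site, and solved it when there are enough projectives relative to the covers. This hypothesis fails for all four classes of covers of spaces just mentioned. To our knowledge the problem has remained open in each of these cases, and one has worked instead with bicategories of fractions \cite{Pronk,Roberts} or with fragments of a model structure \cite{GH,PW}. In this paper we settle all four.

\begin{uthm}
Let $\cC$ be the category of topological groupoids or the category of topological categories.
\begin{itemize}
\item[(i)] No model structure on $\cC$ has as its weak equivalences the Morita equivalences defined by maps with local sections.
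\item[(ii)] The Morita equivalences defined by numerable covers, by open surjections, or by universal quotient maps are, in each case, the weak equivalences of a right proper model structure on $\cC$.
\end{itemize}
\end{uthm}

The failure in (i) is a matter of size. For every infinite cardinal $\kappa$, we also obtain a model structure from the maps having sections over an open cover with at most $\kappa$ members.

Both parts concern cocycles, that is, principal bundles described by transition functions. For (i), we show that a countable power of the group of order two in the homotopy category would bound the number of open sets needed to trivialize a double covering. No such bound exists. For (ii), we look for a class $\cP$ of test spaces such that
\begin{itemize}
\item[(a)] every space has a cover by a test space through which all maps from test spaces factor, and
\item[(b)] for each $G$, all $G$-cocycles over test spaces are pulled back from a single cocycle.
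\end{itemize}
Fibrations are defined by lifting cocycles over test spaces. This is a proper class of conditions, but (b) makes all of them instances of one lifting problem, and adjoining its solution yields the required factorization in one step. For numerable covers, every space can serve as a test space. For open surjections we use spaces built from trees, and (b) is proved by a L\"owenheim--Skolem argument.

This should be compared with earlier constructions. Over a projective space, every $G$-cocycle is pulled back from the object space of $G$, so (a) and (b) generalize the hypothesis of \cite{EKV}. For numerable covers, our fibrant replacement is a variant of that of Gepner and Henriques \cite{GH}, who form the gauge groupoid of a universal bundle. Carchedi \cite{Carchedi} used their construction to produce a complete bicategory of compactly generated stacks, and remarked that ordinary topological stacks appear not to be complete. The technique of representing a proper class of lifting problems by one object is used for Hurewicz fibrations by Barthel and Riehl \cite[\S 5.2]{BR}. Hollander's model structures for stacks \cite{Hollander} live on categories of presheaves or fibered categories, and so do not address the present question. Further history can be found in \cite[\S 2]{Roberts}.

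In Section \ref{cocycles}, we review cocycles and Morita equivalences. Section \ref{obstruction} proves part (i). In Section \ref{model}, we construct a model structure from (a) and (b). These conditions are verified in Sections \ref{universal1} and \ref{universal2}, which completes the proof of part (ii). The appendix shows that there are not enough projectives.

Spaces are not assumed to satisfy any separation axiom. By a model structure we mean a closed model structure in the sense of Quillen; functoriality of the factorizations is neither assumed in (i) nor asserted in (ii).

\section{Morita equivalences and cocycles}\label{cocycles}

This section fixes notation and collects some standard facts; see \cite{Roberts} for a systematic account.

\subsection{Covers}

Throughout, $\cC$ is the category of groupoids, or of categories, internal to topological spaces. It is complete and cocomplete, since the functor that forgets the topologies admits initial lifts. An object $G$ has a space of objects $G_0$ and a space of arrows $G_1$. For a space $X$, write $G(X)$ for the category whose objects and arrows are the maps from $X$ to $G_0$ and to $G_1$. By the Yoneda lemma, a morphism $G \to H$ in $\cC$ is a family of functors $G(X) \to H(X)$, natural in $X$. We regard a space as an object of $\cC$ having only identity arrows.

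\begin{defn}
A \emph{class of covers} is a class $\cJ$ of quotient maps that contains the homeomorphisms and is closed under composition, pullback, and coproducts.
\end{defn}

\begin{example}\label{covers}
We consider the following classes:
\begin{itemize}
\item $\cL$, the maps having sections over the members of some open cover;
\item $\cL_\kappa$, for an infinite cardinal $\kappa$, those for which the open cover can be chosen to have at most $\kappa$ members;
\item $\cN$, those for which it can be chosen numerable;
\item $\cO$, the open surjections;
\item $\cQ$, the universal quotient maps, i.e., the maps all of whose pullbacks are quotient maps.
\end{itemize}
\end{example}

\begin{defn}
A morphism $f \co G \to H$ is \emph{fully faithful} if every $G(X) \to H(X)$ is. It is a \emph{Morita equivalence} for $\cJ$, or $\cJ$-\emph{equivalence}, if moreover there are a cover $q \co E \to H_0$, an object $z \in G(E)$, and an isomorphism $fz \cong q$ in $H(E)$.
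\end{defn}

\begin{rmk}
For groupoids with open source maps, one often asks instead that $f$ be fully faithful and that the target map $G_0 \times_{H_0} H_1 \to H_0$ be an open surjection. This is equivalent to being an $\cO$-equivalence. Indeed, given $q$ and $z$, the pullback of this map along $q$ is the open surjection $G_1 \times_{G_0} E \to E$.
\end{rmk}

\subsection{Cocycles}

A $G$-\emph{cocycle} over $X$ is a triple $\eta = (q,a,g)$, where $q \co E \to X$ is a cover, and $a \co E \to G_0$ and $g \co E \times_X E \to G_1$ are maps satisfying
\[
g(e',e) \co a(e) \to a(e'), \qquad g(e,e) = \id, \qquad g(e'',e')\,g(e',e) = g(e'',e).
\]
Thus $(a,g)$ is a functor to $G$ from the \v{C}ech groupoid $\check C(q) = (E \times_X E \rightrightarrows E)$. We call $\eta$ \emph{open} if $q$ is an open map.

A morphism $(q,a,g) \to (q',a',g')$ is a map $m \co E' \times_X E \to G_1$ satisfying
\[
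m(e',e) \co a(e) \to a'(e'), \qquad m(e_1',e_1) = g'(e_1',e')\, m(e',e)\, g(e,e_1).
\]
Composition is given by $m'(e'',e')\,m(e',e)$. This is independent of $e'$, and is continuous in $(e'',e)$ because pullbacks of covers are quotient maps. We obtain a category $\wh G(X)$, in which $m$ is invertible just when it is invertible as an arrow of $G(E' \times_X E)$.

Cocycles can be pulled back along maps of spaces, and we suppress the canonical isomorphisms between iterated pullbacks. Composition with $f \co G \to H$ defines functors $\wh f \co \wh G(X) \to \wh H(X)$, which commute with pullback and are strictly functorial in $f$.

\begin{lemma}\label{basic} $\quad$
\begin{itemize}
\item[(i)] $G(X)$ is the full subcategory of $\wh G(X)$ on the cocycles with $q = \id_X$.
\item[(ii)] If a cover $q'$ of $X$ factors through $q$, then $(q,a,g)$ is isomorphic to its restriction to $q'$.
\item[(iii)] Cocycles and their morphisms over a coproduct of spaces may be specified separately over each summand.
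\item[(iv)] For $\eta = (q,a,g)$ there is an isomorphism $c \co a \to q^*\eta$ in $\wh G(E)$ with $\pr_1^*c \circ g = \pr_2^* c$ over $E \times_X E$. Its formation commutes with the functors $\wh f$. If $x \in G(X)$, then any morphism $m \co \eta \to x$, viewed as an arrow $a \to xq$ of $G(E)$, equals $q^*m \circ c$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (i) and (iii) follow from the definitions. The isomorphisms in (ii) and (iv) are given by $g$, and the stated equations are instances of the identities defining cocycles and their morphisms.
\end{proof}

\begin{lemma}\label{equivalences}
A morphism $f \co G \to H$ is a $\cJ$-equivalence if and only if $\wh f \co \wh G(X) \to \wh H(X)$ is an equivalence for every $X$. In particular, the $\cJ$-equivalences have the two-out-of-three property and are closed under retracts.
\end{lemma}
\begin{proof}
Let $f$ be a $\cJ$-equivalence. A morphism between cocycles in the image of $\wh f$ is an arrow of $H(E' \times_X E)$ between objects in the image of $f$. It lifts uniquely, so $\wh f$ is fully faithful. Given an $H$-cocycle $(q,a,g)$, we may refine $q$ so that $a \cong fz$ for some $z \in G(E)$. Conjugating $g$ by this isomorphism and lifting the result to $G$ gives a preimage, up to isomorphism.

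Conversely, if each $\wh f$ is an equivalence, then $f$ is fully faithful by Lemma \ref{basic}(i). The object $\id \in H(H_0)$ is isomorphic to $\wh f(q,z,g)$ for some $G$-cocycle $(q,z,g)$, and this gives $fz \cong q$.
\end{proof}

\subsection{Gauge categories}

The next lemma is an instance of the known fact that open surjections are effective descent maps \cite{JanelidzeTholen}. We include the short proof.

\begin{lemma}\label{homspace}
If $\eta$ and $\eta'$ are open $G$-cocycles over $X$, there is a space $K$ over $X$ such that lifts to $K$ of a map $\phi \co Y \to X$ correspond naturally to morphisms $\phi^*\eta \to \phi^*\eta'$. The same holds for isomorphisms.
\end{lemma}
\begin{proof}
Passing to a common refinement, write $\eta = (q,a,g)$ and $\eta' = (q,a',g')$ with $q \co E \to X$ open. Let $D \subset E \times G_1$ consist of the pairs $(e,\gamma)$ with $\gamma \co a(e) \to a'(e)$. Define
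\[
\tau \co E \times_X D \to D, \qquad \tau(e',(e,\gamma)) = (e',\, g'(e',e)\,\gamma\, g(e,e')).
\]
By restriction to the diagonal, morphisms $\phi^*\eta \to \phi^*\eta'$ correspond to maps $Y \times_X E \to D$ over $E$ that are compatible with $\tau$.

Let $\pi \co D \to K$ be the quotient by the equivalence relation $d \sim \tau(e',d)$. The saturation of an open set $V \subset D$ is $\pr_D(\tau^{-1}V)$, which is open because $\pr_D$ is a pullback of $q$. Hence $\pi$ is an open surjection, and so is $1 \times \pi \co E \times_X D \to E \times_X K$. The evident map $D \to E \times_X K$ is a continuous bijection, and its inverse composed with $1 \times \pi$ is $\tau$. It is therefore a homeomorphism. Since $Y \times_X E \to Y$ is a quotient map, the maps above correspond to lifts $Y \to K$.

For isomorphisms, form the spaces of morphisms in both directions and take the subspace of their fiber product on which the two morphisms are mutually inverse.
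\end{proof}

\begin{defn}\label{gauge}
The \emph{gauge category} $G\langle \mu \rangle$ of an open cocycle $\mu \in \wh G(Z)$ has object space $Z$, and the arrows $\phi \to \psi$ in $G\langle\mu\rangle(Y)$ are the morphisms $\phi^*\mu \to \psi^*\mu$ in $\wh G(Y)$.
\end{defn}

Its space of arrows exists by Lemma \ref{homspace}, applied over $Z \times Z$. If $G$ is a groupoid, then so is $G\langle\mu\rangle$.

\section{The obstruction for local sections}\label{obstruction}

In this section $\cJ = \cL$. We write $C_2$ for the group $\{\pm 1\}$, regarded as a groupoid with one object. A $C_2$-cocycle is a presentation of a double covering.

\begin{lemma}\label{genus}
For every infinite cardinal $\kappa$, there is a double covering of a space $X$ such that $X$ is not a union of $\kappa$ open sets over which the covering is trivial.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a set of cardinality greater than $\kappa$, and let $E = \{-1,0,1\}^\Lambda \smallsetminus \{0\}$, with the product topology. The quotient map $q \co E \to X = E/\pm$ is a double covering. A trivialization over an open set $V$ amounts to a map $\sigma \co q^{-1}V \to \{\pm1\}$ with $\sigma(-x) = -\sigma(x)$.

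Write $e_\alpha \in E$ for the $\alpha$th standard basis vector. If $\kappa$ trivializing open sets cover $X$, then for one of them, say $V$, the set $A = \{\alpha \mid e_\alpha \in q^{-1}V\}$ is uncountable. For $\alpha \in A$, choose a finite set $S_\alpha \subset \Lambda$ such that every $x \in E$ agreeing with $e_\alpha$ on $S_\alpha$ lies in $q^{-1}V$ and has $\sigma(x) = \sigma(e_\alpha)$.

Take a countably infinite $A' \subset A$. Choose $\beta \in A$ outside $A' \cup \bigcup_{\alpha \in A'} S_\alpha$, and then choose $\alpha \in A' \smallsetminus S_\beta$. Since $\beta \notin S_\alpha$ and $\alpha \notin S_\beta$,
\[
\sigma(e_\alpha - e_\beta) = \sigma(e_\alpha) = \sigma(e_\alpha + e_\beta) = \sigma(e_\beta) = \sigma(-e_\alpha + e_\beta).
\]
This contradicts $\sigma(-x) = -\sigma(x)$.
\end{proof}

\begin{thm}\label{negative}
There is no model structure on $\cC$ whose weak equivalences are the $\cL$-equivalences.
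\end{thm}
\begin{proof}
Suppose there is one. Since $\cC$ is complete, $\Ho\,\cC$ has countable products, computed as products of fibrant objects; cf.~\cite[1.3.11]{Hovey}. Let $\Pi$ be a product of countably many copies of $C_2$ in $\Ho\,\cC$, with projections $\pi_n$.

Let $h_X(G)$ be the set of isomorphism classes in $\wh G(X)$. By Lemma \ref{equivalences}, $h_X$ extends to a functor on $\Ho\,\cC$, naturally in the space $X$. Every $[\eta] \in h_X(G)$ has the form $h_X(m)[\id_X]$ for some $m \co X \to G$ in $\Ho\,\cC$. Indeed, if $q$ is the cover of $\eta$, take the span $X \leftarrow \check C(q) \to G$. Its left leg is an $\cL$-equivalence, and the tautological $\check C(q)$-cocycle over $X$ is carried to $[\id_X]$ by the left leg and to $[\eta]$ by the right.

Choose a cocycle $\xi_n$ over the object space $\Pi_0$ representing $h_{\Pi_0}(\pi_n)[\id_{\Pi_0}]$. Let $\kappa$ be an infinite cardinal bounding the number of open subsets of $\Pi_0$. Then every pullback of any $\xi_n$ is trivialized by an open cover with at most $\kappa$ members. Let $\eta$ be the cocycle over $X$ given by Lemma \ref{genus} for this $\kappa$. We show that $\eta$ is such a pullback, which is a contradiction.

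Let $Y$ be obtained from $\N \times X$ by adjoining a closed point $\infty$, whose neighborhoods are the sets containing $\infty$ and all but finitely many of the slices $\{n\} \times X$. Each slice is open and closed. So there is a map $r_n \co Y \to X$ that is the identity on the $n$th slice and constant elsewhere. Choose $m_n \co Y \to C_2$ in $\Ho\,\cC$ with $h_Y(m_n)[\id_Y] = [r_n^*\eta]$, and let $m \co Y \to \Pi$ have components $m_n$.

By Lemma \ref{basic}(ii), the class $h_Y(m)[\id_Y]$ restricts, on some open neighborhood $V$ of $\infty$, to the class of a map $z \co V \to \Pi_0$. Naturality gives, for every $n$,
\[
[r_n^*\eta|_V] = h_V(\pi_n)[z] = [z^*\xi_n].
\]
For large $n$, the $n$th slice lies in $V$. Restricting to it exhibits $\eta$ as a pullback of $\xi_n$.
\end{proof}

\section{Model structures from universal cocycles}\label{model}

We now return to an arbitrary class of covers $\cJ$ and make conditions (a) and (b) of the introduction precise.

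\begin{defn}\label{test}
A class $\cP$ of spaces, closed under coproducts, is a \emph{test class} for $\cJ$ if the following hold.
\begin{itemize}
\item[(a)] Every space $X$ has a cover $\epsilon \co RX \to X$, with $RX \in \cP$, through which every map to $X$ from a space in $\cP$ factors.
\item[(b)] Every $G \in \cC$ has an open cocycle $\xi \in \wh G(B)$ such that each $G$-cocycle over a space $P \in \cP$ is isomorphic to $\phi^*\xi$ for some $\phi \co P \to B$.
\end{itemize}
We call $\xi$ a \emph{universal cocycle} for $G$. No uniqueness is required in either condition.
\end{defn}

Fix a test class $\cP$ for the rest of this section.

\subsection{Fibrations and cofibrations}

\begin{defn}\label{fibration}
A \emph{lifting datum} for $p \co D \to H$ over a space $P$ consists of a cocycle $\eta \in \wh D(P)$, an object $y \in H(P)$, and an isomorphism $\alpha \co \wh p\eta \to y$. A \emph{solution} is an object $x \in D(P)$ together with an isomorphism $\beta \co \eta \to x$ such that $px = y$ and $\wh p\beta = \alpha$. We call $p$ a \emph{fibration} if every lifting datum over a space in $\cP$ has a solution.

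A morphism $A \to C$ is a \emph{standard cofibration} if it is given on objects by a coproduct inclusion $A_0 \to A_0 \sqcup P$ with $P \in \cP$. A \emph{cofibration} is a retract of a standard cofibration.
\end{defn}

Fibrations are closed under retracts, because a commutative square carries lifting data to lifting data and solutions to solutions. As usual, a fibration or cofibration is \emph{trivial} if it is a $\cJ$-equivalence.

\begin{lemma}\label{trivfib}
A morphism $p \co D \to H$ is a trivial fibration if and only if it is fully faithful and every map to $H_0$ from a space in $\cP$ lifts to $D_0$.
\end{lemma}
\begin{proof}
Let $p$ be a trivial fibration and $y \in H(P)$, with $P \in \cP$. By Lemma \ref{equivalences}, $y$ is part of a lifting datum, and a solution provides a lift of $y$.

Conversely, suppose $p$ has the stated properties. A lift of $\epsilon \co RH_0 \to H_0$ shows that it is a $\cJ$-equivalence. To solve a lifting datum $(\eta,y,\alpha)$, choose any lift $x$ of $y$. Since $\wh p$ is fully faithful, there is a unique isomorphism $\eta \to x$ over $\alpha$.
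\end{proof}

\begin{lemma}\label{firstfact}
Cofibrations have the left lifting property with respect to trivial fibrations. Every morphism factors as a standard cofibration followed by a trivial fibration.
\end{lemma}
\begin{proof}
It suffices to lift against a standard cofibration. Lemma \ref{trivfib} provides the lift on objects, and full faithfulness extends it uniquely to arrows.

Given $f \co G \to H$, let $M$ have object space $G_0 \sqcup RH_0$, with arrows pulled back from $H$ along $(f_0,\epsilon) \co M_0 \to H_0$. Then $G \to M \to H$ is the required factorization.
\end{proof}

\begin{lemma}\label{lifting}
A standard cofibration that is a $\cJ$-equivalence has the left lifting property with respect to fibrations.
\end{lemma}
\begin{proof}
Consider a square
\[
\xymatrix{ A \ar[r]^u \ar[d]_i & D \ar[d]^p \\ C \ar[r]_v \ar@{-->}[ur]^w & H }
\]
in which $p$ is a fibration, $i$ is a $\cJ$-equivalence, and $C_0 = A_0 \sqcup P$. Let $j \in C(P)$ be the inclusion. By Lemma \ref{equivalences}, there are a cocycle $\zeta \in \wh A(P)$ and an isomorphism $\theta \co \wh i\zeta \to j$. Then $(\wh u\zeta, vj, \wh v\theta)$ is a lifting datum for $p$. Choose a solution $(x,\beta)$, and put $w_0 = (u_0,x) \co C_0 \to D_0$.

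Extend $\zeta$ over $A_0$ by the object $\id \in A(A_0)$, and extend $\theta$ and $\beta$ by identities. Over $C_0$ we now have isomorphisms
\[
\theta \co \wh i\zeta \to \id_{C_0}, \qquad \beta \co \wh u\zeta \to w_0, \qquad \text{with } \wh p\beta = \wh v\theta.
\]
For an arrow $\gamma \co \phi \to \psi$ of $C(Y)$, let $\gamma^\sharp \co \phi^*\zeta \to \psi^*\zeta$ be the unique morphism with $\wh i\gamma^\sharp = \psi^*\theta^{-1} \circ \gamma \circ \phi^*\theta$. Define
\[
w(\gamma) = \psi^*\beta \circ \wh u\gamma^\sharp \circ \phi^*\beta^{-1}.
\]
By Lemma \ref{basic}(i), this is an arrow $w_0\phi \to w_0\psi$ of $D(Y)$. The construction preserves identities and composition and is natural in $Y$, so it defines $w \co C \to D$. We have $wi = u$ because $\theta$ and $\beta$ are identities over $A_0$, and $pw = v$ because $\wh p\beta = \wh v\theta$.
\end{proof}

\subsection{The generic lifting datum}

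The remaining factorization is where condition (b) is used.

\begin{con}\label{generic}
Let $f \co G \to H$, and let $\xi \in \wh G(B)$ be a universal cocycle. By Lemma \ref{homspace}, applied over $B \times H_0$, there is a space $N$ such that maps $Y \to N$ correspond to triples
\[
\phi \co Y \to B, \qquad y \in H(Y), \qquad \alpha \co \wh f\phi^*\xi \xrightarrow{\cong} y.
\]
In particular, $N$ carries a tautological lifting datum for $f$.

Put $Z = G_0 \sqcup RN$. Define a lifting datum $(\mu,y_Z,\alpha_Z)$ over $Z$ by taking $(\id_{G_0},f_0,\id)$ on the first summand and the pullback of the tautological datum on the second. The cocycle $\mu$ is open, so we may form $M = G\langle\mu\rangle$. By Lemma \ref{basic}(i), the inclusion $G_0 \to Z$ extends to a fully faithful morphism $i \co G \to M$. Define $p \co M \to H$ by $y_Z$ on objects and by
\[
(m \co \phi^*\mu \to \psi^*\mu) \longmapsto \psi^*\alpha_Z \circ \wh f m \circ \phi^*\alpha_Z^{-1}
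\]
on arrows. Then $f = pi$.
\end{con}

\begin{prop}\label{secondfact}
In Construction \ref{generic}, $i$ is a standard cofibration and a $\cJ$-equivalence, and $p$ is a fibration.
\end{prop}
\begin{proof}
Since $RN \in \cP$, the morphism $i$ is a standard cofibration. Write $\mu = (q,a,g)$, with $q \co E \to Z$. As $(ia)^*\mu = a$, the isomorphism $c \co a \to q^*\mu$ of Lemma \ref{basic}(iv) is an isomorphism $ia \to q$ in $M(E)$. Thus $i$ is a $\cJ$-equivalence.

The equation $\pr_1^*c \circ g = \pr_2^*c$ says that this same arrow of $M(E)$ defines an isomorphism
\[
\beta_Z \co \wh i\mu \to \id_Z \qquad \text{in } \wh M(Z).
\]
Its image $\wh p\beta_Z$ is given by the arrow $p(c) = q^*\alpha_Z \circ \wh f c$ of $H(E)$. By the last assertion of Lemma \ref{basic}(iv), it follows that $\wh p\beta_Z = \alpha_Z$.

Now let $(\eta,y,\alpha)$ be a lifting datum for $p$ over $P \in \cP$. Solvability is unaffected if we replace $\eta$ by an isomorphic cocycle and adjust $\alpha$ accordingly. Since $\wh i$ is an equivalence and $\xi$ is universal, we may assume $\eta = \wh i\phi^*\xi$. The triple $(\phi,y,\alpha)$ is then a map $P \to N$, which lifts by condition (a) to a map $x \co P \to RN \subset Z$. By construction,
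\[
x^*\mu = \phi^*\xi, \qquad px = y, \qquad x^*\alpha_Z = \alpha.
\]
Hence $(x, x^*\beta_Z)$ is a solution.
\end{proof}

\subsection{The model structure}

\begin{thm}\label{recognition}
If $\cP$ is a test class for $\cJ$, then the $\cJ$-equivalences, together with the fibrations and cofibrations of Definition \ref{fibration}, form a right proper model structure on $\cC$.
\end{thm}
\begin{proof}
We have verified the two-out-of-three and retract axioms. Lemma \ref{firstfact} and Proposition \ref{secondfact} give both factorizations and one of the lifting axioms. For the other, let $f$ be a trivial cofibration and factor it as $pi$ by Proposition \ref{secondfact}. Then $p$ is a trivial fibration, so $f$ lifts against $p$ and is a retract of $i$. By Lemma \ref{lifting}, $f$ lifts against all fibrations.

For right properness, let $p \co D \to H$ be a fibration and $f \co G \to H$ a $\cJ$-equivalence. The projection $D \times_H G \to D$ is fully faithful. By pulling back a cover of $H_0$ and applying (a), we find a cover $q \co P \to D_0$ with $P \in \cP$, an object $z \in G(P)$, and an isomorphism $pq \cong fz$. This is a lifting datum for $p$. A solution gives an isomorphism $q \cong x$ with $px = fz$, and $(x,z)$ is an object of $(D \times_H G)(P)$. So the projection is a $\cJ$-equivalence.
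\end{proof}

\section{Universal cocycles I}\label{universal1}

For $\cN$ and $\cL_\kappa$, every cover is refined by a pullback of one fixed cover. This leads to an explicit universal cocycle, in the manner of Milnor's universal bundle \cite{Milnor}.

For $\cN$, let $\Delta = [0,1]^{\N} \smallsetminus \{0\}$. For $\cL_\kappa$, let $\Delta = \{0,1\}^\kappa \smallsetminus \{0\}$, where $\{0,1\}$ is the Sierpi\'nski space with open point $1$. In both cases put $\Delta_i = \{t \mid t_i \neq 0\}$. The map $\coprod_i \Delta_i \to \Delta$ is a cover; for $\cN$, this is because $\Delta$ is metrizable.

\begin{lemma}\label{genericcover}
Let $\cJ$ be $\cN$ or $\cL_\kappa$. For every cover $q \co E \to X$, there is a map $t \co X \to \Delta$ such that $q$ has a section over each $t^{-1}\Delta_i$.
\end{lemma}
\begin{proof}
For $\cL_\kappa$, take the characteristic functions of the open sets over which $q$ has sections. For $\cN$ we use a classical argument. Choose a locally finite partition of unity $\{u_\alpha\}$ such that $q$ has a section over each set $\{u_\alpha > 0\}$. For a finite nonempty set $S$ of indices, put
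\[
v_S = \max\Bigl(0,\ \min_{\alpha \in S} u_\alpha - \max_{\beta \notin S} u_\beta\Bigr),
\]
where an empty maximum is $0$. The open sets $\{v_S > 0\}$ form a locally finite cover of $X$, and $q$ has a section over each. Those with $|S|$ fixed are pairwise disjoint. So we may take $t_i = \sum_{|S| = i+1} v_S$.
\end{proof}

\begin{prop}\label{numerable}
The class of all spaces is a test class for $\cN$ and for each $\cL_\kappa$.
\end{prop}
\begin{proof}
Condition (a) holds with $RX = X$. For a space $Y$, let $Y^+ = Y \cup \{\bot\}$, whose open sets are those of $Y$ together with $Y^+$ itself. A map $X \to Y^+$ is the same as a map to $Y$ from an open subset of $X$. Let
\[
B \subset \Delta \times \prod_i G_0^+ \times \prod_{i,j} G_1^+
\]
consist of the points $(t,(a_i),(g_{ji}))$ for which $a_i \neq \bot$ exactly when $t \in \Delta_i$, and $g_{ji} \neq \bot$ exactly when $t \in \Delta_i \cap \Delta_j$, and for which the cocycle identities hold wherever they are defined.

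A map $X \to B$ is then a map $t \co X \to \Delta$ together with a $G$-cocycle on the cover $\coprod_i t^{-1}\Delta_i \to X$. The identity of $B$ corresponds to an open cocycle, which is universal by Lemmas \ref{genericcover} and \ref{basic}(ii).
\end{proof}

\section{Universal cocycles II}\label{universal2}

For open surjections and universal quotient maps, we restrict the test spaces. We first identify spaces over which open cocycles have bounded complexity, and then show that there are enough of them.

\subsection{Layered spaces}

\begin{defn}
A space $X$ is \emph{layered} if it is a union of subsets $X_n$, $n \in \N$, such that for each $n$ the points of $X_n$ have pairwise disjoint open neighborhoods in $X$.
\end{defn}

A coproduct of layered spaces is layered.

\begin{prop}\label{bounded}
Let $G \in \cC$, and let $\kappa$ be an infinite cardinal bounding the number of points and the number of open subsets of $G_1$. Every open $G$-cocycle over a layered space is isomorphic to a pullback of an open cocycle whose cover $F \to B$ has $|F| \leq 2^\kappa$.
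\end{prop}
\begin{proof}
Let $\eta = (q,a,g)$ be an open cocycle over the layered space $X = \bigcup_n X_n$, with $q \co E \to X$. In this proof, sections of $q$ are not required to be continuous.

\smallskip
\emph{Step 1: selecting sections and open sets.} We claim that there are a nonempty set $S$ of sections of $q$ and a set $\cW$ of open subsets of $E$, both of cardinality at most $\kappa$, with the following properties.
\begin{enumerate}
\item $\cW$ contains $E$, and is closed under finite intersections and under $W \mapsto q^{-1}q(W)$.
\item For each $W \in \cW$, some $\sigma \in S$ carries $q(W)$ into $W$.
\item For $\sigma',\sigma \in S$, $n \in \N$, and $O \subset G_1$ open, there are $W',W \in \cW$ such that $g(W' \times_X W) \subset O$, and such that $\sigma'x \in W'$ and $\sigma x \in W$ for every $x \in X_n$ with $g(\sigma'x,\sigma x) \in O$.
\end{enumerate}

The operations in (1) preserve open sets, because $q$ is open. For a given $W$, a section as in (2) exists because $q$ is surjective. To meet a given instance of (3), choose pairwise disjoint open neighborhoods $U_x$ of the points $x \in X_n$. For each such $x$ with $g(\sigma'x,\sigma x) \in O$, continuity of $g$ gives open neighborhoods $W'_x$ of $\sigma'x$ and $W_x$ of $\sigma x$, both inside $q^{-1}U_x$, with $g(W_x' \times_X W_x) \subset O$. Put $W' = \bigcup W'_x$ and $W = \bigcup W_x$. Since the $U_x$ are disjoint,
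\[
W' \times_X W = \bigcup_x\, (W'_x \times_X W_x),
\]
as required.

Now start with one section and the open set $E$, and repeatedly adjoin witnesses for all instances of (1)--(3). Each round adds at most $\kappa$ elements. The union of countably many rounds proves the claim.

\smallskip
\emph{Step 2: the small cocycle.} Call $x, x_1 \in X$ equivalent if, for all $\sigma',\sigma \in S$ and $W \in \cW$,
\[
\sigma x \in W \iff \sigma x_1 \in W, \qquad g(\sigma'x,\sigma x) = g(\sigma'x_1,\sigma x_1).
\]
Let $B$ be the set of equivalence classes, and $\phi \co X \to B$ the projection. Put $F = B \times S$, with projection $r \co F \to B$. Then $|F| \leq 2^\kappa$.

For $W \in \cW$, let
\[
W^\flat = \{(\phi x,\sigma) \mid \sigma x \in W\} \subset F.
\]
This operation preserves finite intersections and $E^\flat = F$, so the sets $W^\flat$ form a basis for a topology on $F$. Give $B$ the quotient topology from $r$. By (2),
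\[
\phi^{-1}r(W^\flat) = q(W), \qquad \text{and hence} \qquad r^{-1}r(W^\flat) = (q^{-1}q(W))^\flat.
\]
The second equation and (1) show that $r$ is an open surjection. The sets $r(W^\flat)$ therefore form a basis for $B$, and the first equation shows that $\phi$ is continuous.

Define $g^\flat \co F \times_B F \to G_1$ by
\[
g^\flat((\phi x,\sigma'),(\phi x,\sigma)) = g(\sigma'x,\sigma x).
\]
Suppose this value lies in an open set $O$. Choose $n$ with $x \in X_n$, and take $W',W$ as in (3). Then $W'^\flat \times_B W^\flat$ is a neighborhood of the given point, and $g^\flat$ carries it into $O$. So $g^\flat$ is continuous. The function $a^\flat(\phi x,\sigma) = a(\sigma x)$ is the source of $g^\flat$ along the diagonal, and so is well defined and continuous. Thus $\xi = (r,a^\flat,g^\flat)$ is an open cocycle over $B$.

\smallskip
\emph{Step 3: the isomorphism.} Define
\[
m \co F \times_B E \to G_1, \qquad m((b,\sigma),e) = g(\sigma q(e),e).
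\]
This satisfies the identities for a morphism $\eta \to \phi^*\xi$. We check continuity at a point $((b,\sigma),e)$. Put $x = q(e)$, and let $O$ be an open neighborhood of $g(\sigma x,e)$.

Since composition in $G$ is continuous, there are open neighborhoods $O_2$ of the identity arrow $g(\sigma x,\sigma x)$ and $O_1$ of $g(\sigma x,e)$ such that every composite $\gamma_2\gamma_1$ with $\gamma_i \in O_i$ lies in $O$. By (3), there are $W',W \in \cW$, both containing $\sigma x$, with $g(W' \times_X W) \subset O_2$. Choose open neighborhoods $V' \subset W$ of $\sigma x$ and $V$ of $e$ with $g(V' \times_X V) \subset O_1$. As $q$ is open, we may shrink $V$ so that $q(V) \subset q(V')$.

Let $((b_1,\sigma_1),e_1)$ lie in the neighborhood $W'^\flat \times_B V$, and put $x_1 = q(e_1)$. Then $\sigma_1x_1 \in W'$, and there is a point $e_1' \in V'$ over $x_1$. Hence
\[
m((b_1,\sigma_1),e_1) = g(\sigma_1x_1,e_1')\, g(e_1',e_1) \in O.
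\]
So $m$ is continuous. The same argument, with the order of composition reversed, shows that its pointwise inverse $g(e,\sigma q(e))$ is continuous. Thus $m$ is an isomorphism.
\end{proof}

\begin{cor}\label{layereduniversal}
Let $\cJ$ be $\cO$ or $\cQ$. Every $G \in \cC$ has an open cocycle from which all open $G$-cocycles over layered spaces are pulled back, up to isomorphism.
\end{cor}
\begin{proof}
Up to homeomorphism of $F$ and $B$, there is only a set of open cocycles with $|F| \leq 2^\kappa$. Take their coproduct.
\end{proof}

\subsection{Open surjections}

Isbell \cite{Isbell} and Junnila \cite{Junnila} showed that every space is an open image of a space with very strong covering properties. We need a simple construction of this kind that also has the lifting property in (a).

\begin{con}\label{tree}
For a space $X$, let $TX$ be the set of finite nonempty sequences $s = (x_0,\dots,x_n)$ of points of $X$, and put $\epsilon(s) = x_n$. Write $sx$ for the result of appending $x$ to $s$. Declare $W \subset TX$ to be open if, for every $s \in W$, the set $\{x \mid sx \in W\}$ is a neighborhood of $\epsilon(s)$.
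\end{con}

\begin{lemma}\label{treelemma}
The space $TX$ is layered, and $\epsilon \co TX \to X$ is an open surjection. Every map $f \co TY \to X$ factors through $\epsilon$.
\end{lemma}
\begin{proof}
The sequences beginning with $s$ form an open neighborhood of $s$. These neighborhoods are disjoint for distinct sequences of the same length, so $TX$ is layered.

If $U \subset X$ is open, then $\{x \mid sx \in \epsilon^{-1}U\} = U$, so $\epsilon$ is continuous. It is clearly surjective. If $W$ is open and $s \in W$, then $\epsilon(W)$ contains the neighborhood $\{x \mid sx \in W\}$ of $\epsilon(s)$. So $\epsilon$ is open.

Define a lift of $f$ by
\[
\tilde f(y_0,\dots,y_n) = (f(y_0), f(y_0,y_1), \dots, f(y_0,\dots,y_n)).
\]
Let $W \subset TX$ be open and $\tilde f(s) \in W$. There is an open set $U \ni f(s)$ with $\tilde f(s)x \in W$ for all $x \in U$. Since $f^{-1}U$ is open, $\{y \mid f(sy) \in U\}$ is a neighborhood of $\epsilon(s)$. For $y$ in this neighborhood, $\tilde f(sy) = \tilde f(s)f(sy)$ lies in $W$. Hence $\tilde f^{-1}W$ is open.
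\end{proof}

\begin{prop}\label{opensurj}
The coproducts of spaces of the form $TY$ constitute a test class for $\cO$.
\end{prop}
\begin{proof}
Condition (a) holds with $RX = TX$, by Lemma \ref{treelemma}. Every cocycle for $\cO$ is open and the test spaces are layered, so (b) is Corollary \ref{layereduniversal}.
\end{proof}

\subsection{Universal quotient maps}

We use the following characterization \cite{DayKelly,RT}. A map $q \co E \to X$ is a universal quotient map if and only if every ultrafilter on $X$ converging to a point $x$ is the image of an ultrafilter on $E$ converging to some point of $q^{-1}(x)$.

For an ultrafilter $\cU$ on a set $I$, let $P(I,\cU) = I \cup \{\infty\}$. The points of $I$ are isolated, and the neighborhoods of $\infty$ are the sets $A \cup \{\infty\}$ with $A \in \cU$. This space is layered, with layers $\{\infty\}$ and $I$.

\begin{prop}\label{biquotient}
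The coproducts of spaces of the form $P(I,\cU)$ constitute a test class for $\cQ$.
\end{prop}
\begin{proof}
A map $P(I,\cU) \to X$ is a function $f \co I \to X$ together with a limit $x$ of the ultrafilter $f_*\cU$. Writing $X^\delta$ for the underlying set of $X$, such a map factors through $P(X^\delta,f_*\cU)$. Let $RX$ be the coproduct of the spaces $P(X^\delta,\cU)$, indexed by all pairs consisting of an ultrafilter $\cU$ on $X$ and a limit of it. The induced map $RX \to X$ is a universal quotient map, by the characterization above. This proves (a).

For (b), by Lemma \ref{basic} and Corollary \ref{layereduniversal}, it suffices to refine every universal quotient map $q \co E \to P(I,\cU)$ by an open surjection. The characterization provides a point $e$ over $\infty$ such that $q(V) \cap I \in \cU$ for every neighborhood $V$ of $e$. Topologize $E' = q^{-1}(I) \cup \{e\}$ by isolating all points other than $e$ and giving $e$ the neighborhoods inherited from $E$. The inclusion $E' \to E$ is continuous, and its composite with $q$ is an open surjection.
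\end{proof}

\subsection{The main theorem}

Together with Theorem \ref{negative}, the following proves the theorem stated in the introduction.

\begin{thm}\label{positive}
Let $\cJ$ be one of $\cN$, $\cL_\kappa$, $\cO$, and $\cQ$. Then $\cC$ has a right proper model structure whose weak equivalences are the $\cJ$-equivalences. For $\cN$ and $\cL_\kappa$, every object is cofibrant, so the model structure is also left proper.
\end{thm}
\begin{proof}
Apply Theorem \ref{recognition} to the test classes of Propositions \ref{numerable}, \ref{opensurj}, and \ref{biquotient}.
\end{proof}

In particular, for these covers all Morita morphisms can be made strict at once.

\begin{cor}
For $\cJ$ as in Theorem \ref{positive}, the localization of $\cC$ at the $\cJ$-equivalences is equivalent to the category whose objects are the fibrant and cofibrant objects and whose morphisms are the natural isomorphism classes of continuous functors.
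\end{cor}
\begin{proof}
Let $\mathbb I$ be the groupoid with two uniquely isomorphic objects. The morphism $G \sqcup G \to G \times \mathbb I$ is a homeomorphism on objects, hence a cofibration, and $G \times \mathbb I \to G$ is a $\cJ$-equivalence. So $G \times \mathbb I$ is a cylinder object, and the homotopies it defines are the natural isomorphisms.
\end{proof}

\section{Appendix}\label{app}

We verify that none of our model structures falls under the hypothesis of \cite{EKV}. A space is $\cJ$-\emph{projective} if every cover of it has a section. There are \emph{enough} projectives if every space $X$ receives a map from a projective space through which some cover of $X$ factors.

\begin{prop}
None of the classes in Example \ref{covers} has enough projectives.
\end{prop}
\begin{proof}
First let $\cJ$ be $\cL$, $\cL_\kappa$, or $\cN$. If a cover of $[0,1]$ factors through $P \to [0,1]$, then the latter map has a section over some interval $[c,d]$ with $c < d$. Pull back the cover $[0,d) \sqcup (c,1] \to [0,1]$ to $P$. A section of the pullback would give a section of this cover over the connected set $[c,d]$, which is impossible. So $P$ is not projective.

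Now let $\cJ$ be $\cO$ or $\cQ$, and let $P$ be projective. Choose an infinite regular cardinal $\lambda > |P|$. We modify Construction \ref{tree} as follows. Let $E$ consist of the sequences $(x_0,\alpha_1,x_1,\dots,\alpha_n,x_n)$ with $x_i \in P$ and $\alpha_i < \lambda$, and let $\epsilon \co E \to P$ take the last entry. Call $W \subset E$ open if, for each $s \in W$, there are a neighborhood $U$ of $\epsilon(s)$ and an ordinal $\alpha < \lambda$ such that $(s,\beta,x) \in W$ whenever $x \in U$ and $\alpha \leq \beta < \lambda$. As in Lemma \ref{treelemma}, $\epsilon$ is an open surjection.

Let $A \subset E$ have cardinality less than $\lambda$, and choose $\alpha < \lambda$ exceeding every ordinal that occurs in $A$. For $s \in A$, the sequences that begin with $s$ and afterwards use only ordinals $\geq \alpha$ form an open set meeting $A$ only in $s$. So $A$ is discrete. A section of $\epsilon$ embeds $P$ as such a subspace, and hence $P$ is discrete. If a cover of $X$ factors through $P \to X$, then $P \to X$ is a quotient map, so $X$ is discrete too.
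\end{proof}

\end{document}
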